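\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sc}{\mathrm{Sc}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ind}{Ind}

\begin{document}
\title{A short proof of the band-width inequality for noncompact Spin bands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Wang extended Gromov's band-width inequality to noncompact $\Spin$ bands of bounded geometry, by means of a quantitative partitioned manifold index theorem. We give a short, direct proof of their inequality, in which the index theory is reduced to one linear path of self-adjoint operators. The proof treats both parities of the dimension together, and needs only completeness in place of bounded geometry.
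\end{abstract}

\tableofcontents

\section{Introduction}

Positive scalar curvature is expected to limit the distance between the two ends of a band. Gromov made this precise in \cite[Conjecture C]{Gromov18}.

\begin{conjecture}[Gromov, 2018]
If a closed manifold $N$ of dimension $n-1\geq 5$ carries no metric of positive scalar curvature, then the scalar curvature of every metric $g$ on $M=N\times[-1,1]$ satisfies
\begin{equation}\label{eq width}
\inf_M \Sc_g\leq \frac{4\pi^2(n-1)}{n\ell^2},
\end{equation}
where $\ell$ is the distance between the two ends of $M$.
\end{conjecture}

For $\Spin$ manifolds $N$ with nonzero Rosenberg index, this follows from the work of Zeidler \cite{Zeidler20,Zeidler22} and Cecchini \cite{Cecchini20}. If \eqref{eq width} fails, a suitable potential makes the Dirac operator invertible. A form of Roe's partitioned manifold index theorem \cite{Higson91,Roe88} then forces the index of $N$ to vanish.

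For noncompact $N$, the natural obstruction is the coarse index of the Dirac operator $D_N$. Hochs and Wang proved the following result for \emph{regular} bands, which have bounded geometry and uniformly embedded boundary \cite[Theorems 1.3 and 2.5]{HW}. We prove it for the larger class of complete bands (Definition \ref{def band}).

\begin{theorem}[Noncompact band-width inequality]\label{thm main}
Let $(M^n,g)$ be a complete $\Spin$ band of width $\ell$, and write $N=\partial_-M$. Assume that
\begin{enumerate}
\item the identity map of $N$ is a coarse equivalence between the intrinsic distance of $N$ and the distance restricted from $M$;
\item $\ind(D_N)\neq 0$ in $K_{n-1}(C^*(N))$.
\end{enumerate}
Then \eqref{eq width} holds.
\end{theorem}

Partitioned manifold index theorems for noncompact hypersurfaces are due to Bunke and Ludewig \cite{BL}, Engel and Wulff \cite{EW}, and Hochs and de Kok \cite{HdK}. They involve the distance in a complete ambient manifold, which may contain shortcuts that are absent from $M$. For this reason, Hochs and Wang construct a quantitative partitioned index in a controlled neighborhood of $N$. This requires commutator estimates, approximate idempotents and unitaries, and a separate construction in each parity. They compute the index using an excision theorem, a deformation through metrics of bounded geometry, and a Kasparov product.

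We avoid these steps, and neither use nor reprove their index theorem. Our argument has three parts.
\begin{itemize}
\item We attach cylinders to $M$ to get a complete manifold $X$, and measure propagation in $M$, through the retraction $X\to M$. Shortcuts then do not arise.
\item If \eqref{eq width} fails, there is an invertible operator $D_X+\psi\gamma$. Here $\gamma$ is an involution anticommuting with $D_X$, and $\psi$ passes from a constant $-A$ on the cylinder over $N$ to $+A$ on the far side of the band.
\item We add the invertible operator $D_{N\times\R}+A\gamma$, and exchange the negative ends of $X$ and $N\times\R$. Up to a bounded perturbation near $N$, the result is the direct sum of $D_N$ and an invertible operator. Switching on the perturbation linearly gives a null-homotopy of the index of $D_N$.
\end{itemize}

The individual devices are known. Cylinders are attached to bands in \cite{Zeidler22} and \cite[Remark 2.4]{HW}. The tangent potential, combined with Friedrich's inequality \cite{Friedrich80}, comes from the compact case \cite{Cecchini20,Zeidler20} and is also used in \cite{HW}. Exchanging ends by a rotation is the method of Bunke's relative index theorem \cite{Bunke95}. The computation on $N\times\R$ is a form of Higson's \cite{Higson91}, and rests on the zero mode of Jackiw and Rebbi \cite{JR76}. Control maps and functions supported in a spectral gap are used as in \cite{Roe16}; see also \cite{Trout00,Zeidler16}. Our contribution is to combine these so that no index theorem is needed.

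\section{A vanishing theorem for wide bands}

\subsection{Complete bands}

\begin{definition}\label{def band}
A \emph{band} is a connected Riemannian manifold $(M,g)$ whose boundary is divided into two unions of components, $\partial_-M$ and $\partial_+M$. Its \emph{width} is $\ell=d_g(\partial_-M,\partial_+M)$, where $d_g$ is the path distance in $M$. The band is \emph{complete} if the metric space $(M,d_g)$ is complete.
\end{definition}

A regular band in the sense of \cite{HW} lies in a complete manifold as a closed region bounded by $\partial_\pm M$ (see Definition 2.3 and the proof of Theorem 2.5 there). A Cauchy sequence in such a band is Cauchy in the ambient manifold, and so has a limit in $M$. Thus regular bands are complete.

From now on, $M$ is a complete $\Spin$ band and $N=\partial_-M$. By the Hopf--Rinow theorem for length spaces, closed bounded subsets of $M$ are compact. The closed submanifold $N$ is complete in its induced Riemannian metric. We write
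\[
\bar B_R(N)=\{x\in M: d_g(x,N)\leq R\}.
\]
Theorem \ref{thm main} is trivial if $n=1$ or $\ell=0$, and its hypotheses force $N$ to be nonempty and connected. So we assume throughout that $n\geq2$, that $\ell>0$, and that $N$ is nonempty and connected.

\subsection{Roe algebras and the coarse index}\label{sec Roe}

We collect the standard facts from \cite{HR00} that we use.

A Dirac operator $D$ on a complete manifold without boundary is essentially self-adjoint on compactly supported smooth sections. If $f\in C_0(\R)$ and $h$ is a bounded function of compact support, then $hf(D)$ is compact. If $f$ is a Schwartz function with compactly supported Fourier transform, then $f(D)$ has finite propagation. See \cite[Chapter 10]{HR00}.

Let $H$ be an ample $M$-module: a nondegenerate representation of $C_0(M)$ in which no nonzero function acts compactly. Let $\cA$ be the unital $C^*$-algebra generated by the operators on $H$ of finite propagation with respect to $d_g$. The \emph{localized Roe algebra}
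\[
J=C^*(N\subset M)
\]
is the closure of the set of locally compact, finite propagation operators that are supported in some $\bar B_R(N)$. It is an ideal in $\cA$.

The Roe algebra $C^*(N)$ is formed on the space $L^2(N,S_N)$ of spinors, using the intrinsic distance of $N$. The inclusion of $N$ induces a map
\[
i_*\colon K_*(C^*(N))\to K_*(J).
\]
If $V\colon L^2(N,S_N)\to H$ is an isometry such that
\begin{equation}\label{eq cover}
hV=V\,h|_N\qquad\text{for all }h\in C_0(M),
\end{equation}
then $V$ covers the inclusion, and $i_*$ is induced by $T\mapsto VTV^*$. Under condition 1 of Theorem \ref{thm main}, \emph{the map $i_*$ is an isomorphism}. Indeed, $J$ is the direct limit of the Roe algebras of the spaces $(\bar B_R(N),d_g)$, and each inclusion $N\to\bar B_R(N)$ is then a coarse equivalence. See \cite[Section 6.3 and Proposition 6.4.7]{HR00}.

Finally, we recall a formula for the coarse index. Given any $\delta>0$, choose an odd continuous function $\chi\colon\R\to[-1,1]$ equal to $1$ on $[\delta,\infty)$. Put $w=-e^{\pi i\chi}$, so that $w-1\in C_0(-\delta,\delta)$. Then
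\begin{equation}\label{eq index}
\ind(D_N)=
\begin{cases}
[w(D_N)]\in K_1(C^*(N)), & n\text{ even},\\[0.4em]
\bigl[\frac{1-\tau w(D_N)}{2}\bigr]-\bigl[\frac{1-\tau}{2}\bigr]\in K_0(C^*(N)), & n\text{ odd},
\end{cases}
\end{equation}
where $\tau$ denotes the grading operator. Since $w(-x)=\overline{w(x)}$, the operator $\tau w(T)$ is a self-adjoint involution for every odd self-adjoint $T$. So the second line is the difference class of two projections that agree modulo $C^*(N)$.

Formula \eqref{eq index} is the usual definition by boundary maps, written out. The first line is the exponential map applied to $(1+\chi(D_N))/2$. For the second, use the normalizing function $\sin(\pi\chi/2)$, and let $u$ be the part of $\sin(\pi\chi(D_N)/2)$ that maps even to odd spinors. Then
\[
\frac{1-\tau w(D_N)}{2}=
\begin{pmatrix}1-u^*u& i(1-u^*u)^{1/2}u^*\\ -iu(1-u^*u)^{1/2}& uu^*\end{pmatrix},
\]
which is the standard index projection of $u$, conjugated by $\operatorname{diag}(1,-i)$.

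\subsection{Statement of the vanishing theorem}

\begin{theorem}\label{thm vanishing}
If $\inf_M\Sc_g>4\pi^2(n-1)/(n\ell^2)$, then
\[
i_*\ind(D_N)=0\quad\in K_{n-1}(C^*(N\subset M)).
\]
\end{theorem}

This implies Theorem \ref{thm main}, because condition 1 makes $i_*$ injective. The index-theoretic part of the proof is in Section \ref{sec criterion}, and the curvature estimate is in Section \ref{sec proof}.

\section{Invertible Callias-type operators}\label{sec criterion}

\subsection{Attaching cylinders}

Let
\[
X=M\cup_{\partial M}\bigl(\partial M\times(-\infty,0]\bigr),
\]
and let $p\colon X\to M$ be the retraction given by $p(y,t)=y$ on the cylinders. Fix $\varepsilon>0$, and put $M_\varepsilon=\{x\in M:d_g(x,\partial M)\geq\varepsilon\}$.

\begin{lemma}\label{lem metric}
There is a complete metric $\bar g$ on $X$ that equals $g_{\partial M}+dt^2$ on the cylinders, equals $g$ near $M_\varepsilon$, and makes $p\colon X\to(M,d_g)$ a $2$-Lipschitz map.
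\end{lemma}

\begin{proof}
The normal exponential map identifies an open neighborhood $O$ of $\partial M$ in $M$ with a neighborhood of $\partial M\times\{0\}$ in $\partial M\times[0,\infty)$, whose thickness need not be uniform. This gives $X$ its smooth structure. The metric $g_0=g_{\partial M}+dt^2$ agrees with $g$ at the points of $\partial M$. After shrinking $O$, we may therefore assume that $g_0\geq g/4$ on $O$, and that $O\cap M_\varepsilon=\emptyset$.

Choose a smooth $\beta\colon M\to[0,1]$, supported in $O$ and equal to $1$ near $\partial M$. Let $\bar g=\beta g_0+(1-\beta)g$ on $M$, and $\bar g=g_0$ on the cylinders. Then $\bar g\geq g/4$ on $M$, so $p$ at most doubles lengths of curves. On a bounded subset of $X$, both $p$ and the cylinder coordinate are bounded. Such a set is thus relatively compact, and $\bar g$ is complete.
\end{proof}

Let $Z=N\times\R$ with the product metric, and let $Y=X\sqcup Z$. Both $X$ and $Z$ inherit $\Spin$ structures from $M$, and both contain the half-cylinder
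\[
C=N\times(-\infty,0].
\]
Extend $p$ to $Y$ by setting $p(y,t)=y$ on $Z$. From now on, $t\colon Y\to\R$ denotes the cylinder coordinate, extended by zero over $M$.

To treat both parities together, let $S\to Y$ be the spinor bundle of $TY\oplus\R$, with Clifford action $c$. Its Dirac operator $D=D_X\oplus D_Z$ satisfies the usual Lichnerowicz formula, as the added line is flat. If $e$ is the unit vector of that line, then $\gamma=ic(e)$ is a parallel self-adjoint involution that anticommutes with $D$. On $Z$, and on $C\subset X$, the splitting $TY\oplus\R=TN\oplus\R^2$ gives
\begin{equation}\label{eq product}
S=S_N\oplus S_N,\qquad
D=\begin{pmatrix}D_N&-\partial_t\\ \partial_t&-D_N\end{pmatrix},\qquad
\gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
For even $n$ there are two irreducible Clifford modules, and we use the one that gives these signs. For odd $n$ the bundle $S$ is graded, with grading $\tau\oplus(-\tau)$ in \eqref{eq product}, and both $D$ and $\gamma$ are odd.

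If $\psi$ is a bounded real Lipschitz function, then the \emph{Callias-type operator} $D+\psi\gamma$ is self-adjoint on the domain of $D$. For $u$ in the core $C_c^\infty(Y,S)$,
\begin{equation}\label{eq square}
\|(D+\psi\gamma)u\|^2=\|Du\|^2+\|\psi u\|^2+\langle c(d\psi)\gamma u,u\rangle.
\end{equation}
In particular, for a constant $A>0$, the operators $D_X+A\gamma$ and $D_Z+A\gamma$ have no spectrum in $(-A,A)$.

\subsection{A vanishing criterion}

The rest of this section proves the following statement.

\begin{proposition}\label{prop criterion}
Let $A,R>0$. Let $\psi$ be a bounded real Lipschitz function on $X$, equal to $-A$ on $C$ and to $A$ outside $C\cup\bar B_R(N)$. If $D_X+\psi\gamma$ has a bounded inverse, then $i_*\ind(D_N)=0$.
\end{proposition}

We work on $H=L^2(Y,S)$. This is an ample $M$-module, on which $h\in C_0(M)$ acts as multiplication by $h\circ p$. Let $J\subset\cA$ be the corresponding algebras from Subsection \ref{sec Roe}. The map $p$ is not proper, but it is proper on each of the sets
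\[
Y_R=\{x\in Y: p(x)\in\bar B_R(N),\ |t(x)|\leq R\}.
\]
We write $1_R$ for the indicator function of $Y_R$.

\begin{lemma}[Perturbations near $N$]\label{lem perturb}
Let $E_0$ and $E_1$ be bounded self-adjoint operators on $H$ that commute with $C_0(M)$, and suppose that $E_1-E_0=(E_1-E_0)1_R$. Put $E_s=(1-s)E_0+sE_1$ and $T_s=D+E_s$ for $s\in[0,1]$. Then for every $f\in C_0(\R)$, the map $s\mapsto f(T_s)-f(T_0)$ is a norm-continuous path in $J$.
\end{lemma}

\begin{proof}
First let $f$ be a Schwartz function with compactly supported Fourier transform. As $p$ is Lipschitz on $X$ and on $Z$, the operator $f(D)$ has finite propagation over $M$. Hence $1_Rf(D)$ has finite propagation and is supported within a bounded distance of $N$. It is also locally compact. Indeed, for $h\in C_c(M)$ the function $(h\circ p)1_R$ has compact support, so $h1_Rf(D)$ is compact. By finite propagation, $1_Rf(D)h=h'1_Rf(D)h$ for some $h'\in C_c(M)$, so this operator is compact too. By density,
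\[
f(D)\in\cA\quad\text{and}\quad 1_Rf(D)\in J\qquad\text{for all }f\in C_0(\R).
\]

Take $\lambda>\max(\|E_0\|,\|E_1\|)$, and let $Q=(D-i\lambda)^{-1}$. Then $\|E_sQ\|<1$, and
\[
(T_s-i\lambda)^{-1}=Q(1+E_sQ)^{-1}
\]
is a norm-continuous path in $\cA$. It is constant modulo $J$, because
\[
E_sQ-E_0Q=s(E_1-E_0)1_RQ\in J.
\]
The functions $f$ for which $f(T_s)$ is a continuous path in $\cA$, constant modulo $J$, form a $C^*$-subalgebra of $C_0(\R)$. It contains $(x-i\lambda)^{-1}$, so it is all of $C_0(\R)$ by the Stone--Weierstrass theorem.
\end{proof}

\subsection{The product case}

Let $\varphi(t)=A^2t$ for $|t|\leq 1/A$, and $\varphi(t)=\pm A$ for $\pm t\geq1/A$. Let $\omega$ be the positive multiple of $\exp(-\int_0^t\varphi)$ that has norm one in $L^2(\R)$. In terms of \eqref{eq product}, define
\[
V\colon L^2(N,S_N)\to L^2(Z,S)\subset H,\qquad (Vu)(y,t)=(\omega(t)u(y),0).
\]
This isometry satisfies \eqref{eq cover}, and preserves the gradings if $n$ is odd.

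\begin{lemma}\label{lem product}
For every $f\in C_0(-A,A)$, we have $f(D_Z+\varphi\gamma)=Vf(D_N)V^*$.
\end{lemma}

\begin{proof}
The operator $a=\partial_t+\varphi$ on $L^2(\R)$ has kernel spanned by $\omega$, and
\[
aa^*=-\partial_t^2+\varphi^2+\varphi'\geq A^2.
\]
Since $a^*a$ and $aa^*$ have the same nonzero spectrum, $a^*a\geq A^2$ on $\omega^\perp$. By \eqref{eq product},
\[
B:=D_Z+\varphi\gamma=\begin{pmatrix}D_N&a^*\\ a&-D_N\end{pmatrix}.
\]
So $BV=VD_N$ on $C_c^\infty(N,S_N)$, and hence on the domain of $D_N$. It follows that $V$ intertwines the resolvents of $D_N$ and $B$. Therefore the range of $V$ reduces $B$, and $f(B)V=Vf(D_N)$.

As $D_N$ commutes with $a$, every $u=(u_1,u_2)\in C_c^\infty(Z,S)$ satisfies
\[
\|Bu\|^2=\|D_Nu_1\|^2+\|D_Nu_2\|^2+\|au_1\|^2+\|a^*u_2\|^2\geq A^2\|(1-VV^*)u\|^2.
\]
The inequality extends to the domain of $B$. So $B$ has no spectrum in $(-A,A)$ on the orthogonal complement of the range of $V$, and $f(B)$ vanishes there.
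\end{proof}

\subsection{Exchanging the ends}

\begin{proof}[Proof of Proposition \ref{prop criterion}]
We may increase $R$ so that $R\geq\max(2,1/A)$. Choose a smooth real function $\alpha(t)$, equal to $\pi/2$ for $t\leq-2$ and to $0$ for $t\geq-1$. Let $U$ be the unitary on $H=L^2(X,S)\oplus L^2(Z,S)$ that acts by
\[
\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix}
\]
on the two copies of $L^2(C,S)$, and by the identity elsewhere. It maps $C_c^\infty(Y,S)$ onto itself. It commutes with $C_0(M)$, with $\gamma$, and with the grading if $n$ is odd. Consider
\begin{align*}
T_0&=U\bigl((D_X+\psi\gamma)\oplus(D_Z+A\gamma)\bigr)U^*,\\
T_1&=(D_X+A\gamma)\oplus(D_Z+\varphi\gamma).
\end{align*}
Because $D_X$ and $D_Z$ agree on $C$, we have $T_j=D+E_j$, where
\[
E_0=\alpha'c(\partial_t)\begin{pmatrix}0&1\\-1&0\end{pmatrix}+U(\psi\oplus A)U^*\gamma,
\qquad E_1=(A\oplus\varphi)\gamma.
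\]
These operators are bounded and self-adjoint, and commute with $C_0(M)$. They also agree outside $Y_R$. On the two copies of $N\times(-\infty,-R)$, the unitary $U$ exchanges the summands up to sign, so both operators equal $(A\oplus(-A))\gamma$. On the rest of $Y\setminus Y_R$, we have $U=1$, and both equal $A\gamma$. So Lemma \ref{lem perturb} applies to the linear path $T_s$ from $T_0$ to $T_1$.

By hypothesis, $T_0$ is invertible. Choose $\delta\in(0,A)$ such that $T_0$ has no spectrum in $(-\delta,\delta)$, and let $w$ be as in \eqref{eq index} for this $\delta$. Then $w(T_0)=1$. By Lemmas \ref{lem perturb} and \ref{lem product} with $f=w-1$, the unitaries $w(T_s)$ form a norm-continuous path in $1+J$ from $1$ to
\[
w(T_1)=1+V\bigl(w(D_N)-1\bigr)V^*.
\]
If $n$ is even, this gives $i_*\ind(D_N)=[w(T_1)]=[1]=0$. If $n$ is odd, then every $T_s$ is odd for the grading $\tau\in\cA$ of $H$. The class
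\[
\Bigl[\frac{1-\tau w(T_s)}{2}\Bigr]-\Bigl[\frac{1-\tau}{2}\Bigr]\in K_0(J)
\]
is therefore defined and independent of $s$. It is zero for $s=0$, and equals $i_*\ind(D_N)$ for $s=1$.
\end{proof}

\section{Proof of the band-width inequality}\label{sec proof}

It remains to find a potential to which Proposition \ref{prop criterion} applies. We have no control over the curvature of $\bar g$ outside $M_\varepsilon$, so we use the Lichnerowicz formula only after cutting off.

\begin{proof}[Proof of Theorem \ref{thm vanishing}]
Let $\kappa=\inf_M\Sc_g$, and define $k>0$ by $k^2=\frac{n\kappa}{4(n-1)}$. The hypothesis says that $k>\pi/\ell$. Choose $\mu\in(\pi/\ell,k)$ and put $L=\pi/(2\mu)$, so that $2L<\ell$. Choose $\varepsilon>0$ with $2L+4\varepsilon\leq\ell$, and give $X$ the metric of Lemma \ref{lem metric} for this $\varepsilon$. Consider the Lipschitz function
\[
\rho(x)=d_g(p(x),N)-L-2\varepsilon
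\]
on $X$. The set $\Omega=\{|\rho|\leq L+\varepsilon\}$ is contained in $M_\varepsilon$. So on $\Omega$ we have $\Sc_{\bar g}\geq\kappa$, and $|d\rho|\leq1$ almost everywhere.

\smallskip\noindent\emph{A lower bound for $D_X$.} Let
\[
\theta=\frac{\pi}{2\varepsilon}\min\bigl(\varepsilon,\max(0,|\rho|-L)\bigr).
\]
Then $\theta=0$ where $|\rho|\leq L$, $\theta=\pi/2$ outside $\Omega$, and $|d\theta|\leq\pi/(2\varepsilon)$. For $u\in C_c^\infty(X,S)$, the Lipschitz section $v=(\cos\theta)u$ has compact support in $\Omega$. The Lichnerowicz formula and the pointwise bound $|D_Xv|^2\leq n|\nabla v|^2$ give
\[
\|D_Xv\|^2\geq\frac1n\|D_Xv\|^2+\frac\kappa4\|v\|^2,
\qquad\text{that is,}\qquad \|D_Xv\|^2\geq k^2\|v\|^2.
\]
On the other hand, the Cauchy--Schwarz inequality gives
\[
|D_Xv|^2\leq\bigl(\cos\theta\,|D_Xu|+\sin\theta\,|d\theta|\,|u|\bigr)^2\leq|D_Xu|^2+|d\theta|^2|u|^2.
\]
Combining these estimates with \eqref{eq square}, we find that for any bounded real Lipschitz function $\psi$,
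\begin{equation}\label{eq lower}
\|(D_X+\psi\gamma)u\|^2\geq\int_X\bigl(k^2\cos^2\theta-|d\theta|^2+\psi^2-|d\psi|\bigr)|u|^2.
\end{equation}

\smallskip\noindent\emph{The potential.} Define $A>0$ by $A^2=k^2+\pi^2/(4\varepsilon^2)$. Since $\mu L=\pi/2$, there is a number $b\in(0,L)$ with $\mu\tan(\mu b)=A$. Set
\[
\psi=\begin{cases}\mu\tan(\mu\rho)&\text{where }|\rho|\leq b,\\ \pm A&\text{where }\pm\rho\geq b.\end{cases}
\]
The open sets $\{|\rho|<L\}$ and $\{|\rho|>b\}$ cover $X$. On the first, $\theta=0$ and $|d\psi|\leq\mu^2+\psi^2$ almost everywhere, so the coefficient of $|u|^2$ in \eqref{eq lower} is at least $k^2-\mu^2$. On the second, $\psi$ is locally constant, so this coefficient is at least $A^2-|d\theta|^2\geq k^2$. Hence
\[
(D_X+\psi\gamma)^2\geq k^2-\mu^2>0.
\]
On $C$ we have $\rho=-L-2\varepsilon$, so $\psi=-A$. Outside $C\cup\bar B_{2L+2\varepsilon}(N)$ we have $\rho\geq L$, so $\psi=A$. Proposition \ref{prop criterion} now gives $i_*\ind(D_N)=0$.
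\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
By condition 1, the map $i_*$ is injective. So $i_*\ind(D_N)\neq0$ by condition 2, and Theorem \ref{thm vanishing} implies \eqref{eq width}.
\end{proof}

\begin{remark}
Condition 1 was used only in this last step, and the two conditions in Theorem \ref{thm main} can be replaced by the single assumption $i_*\ind(D_N)\neq0$, for connected $N$. Condition 2 alone is not enough: in \cite[Subsection 6.2]{HW} there are arbitrarily wide bands with $\ind(D_N)\neq0$ and a fixed positive lower bound on scalar curvature. Theorem \ref{thm vanishing} shows that, once those bands are wide enough, the index lies in the kernel of $i_*$.
\end{remark}

\end{document}
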